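# A short proof that singular integrals are bounded on regular curves in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fässler and Orponen proved that smooth odd or horizontally odd kernels define bounded singular integrals on every regular curve in the first Heisenberg group. We give a short proof. The only result about singular integrals that it quotes is the classical $T1$ theorem on the real line, with the usual bounds for maximal truncations. The proof needs only two derivatives of the kernel, and oddness only on the horizontal plane.

## 1. Introduction

The Heisenberg group $\mathbb H$ is $\mathbb R^3$, with points $q=(z,t)=(x,y,t)$ and product
$$(x,y,t)(x',y',t')=\big(x+x',\ y+y',\ t+t'+\tfrac12(xy'-x'y)\big).$$
Thus $q^{-1}=-q$. Put $\delta_r(z,t)=(rz,r^2t)$, $\|q\|=\max\{|z|,|t|^{1/2}\}$ and $d(q,w)=\|w^{-1}q\|$. Balls $B(q,r)$ are closed.

A *regular curve* is a closed set $\Gamma\subset\mathbb H$ which is a Lipschitz image of a closed interval, bounded or not, and for which $\mu=\mathcal H^1|_\Gamma$ satisfies
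$$C_0^{-1}r\le \mu(B(q,r))\le C_0r\qquad(q\in\Gamma,\ 0<r\le\operatorname{diam}\Gamma).$$
The upper bound then holds for all $r>0$. For $k:\mathbb H\setminus\{0\}\to\mathbb C$ let
$$T^*f(q)=\sup_{\varepsilon>0}\Big|\int_{d(q,w)>\varepsilon}k(w^{-1}q)f(w)\,d\mu(w)\Big|.$$

Let $X=\partial_x-\frac y2\partial_t$ and $Y=\partial_y+\frac x2\partial_t$. A smooth kernel $k$ is *good* if

- $|Wk(q)|\le C_n\|q\|^{-1-n}$ for every word $W$ of length $n\ge0$ in $X$ and $Y$, and
- $k$ is odd, $k(-q)=-k(q)$, or horizontally odd, $k(-z,t)=-k(z,t)$.

### Known results

In Euclidean space, smooth odd kernels are bounded on regular curves by the work of Calderón [Ca], Coifman–McIntosh–Meyer [CMM], Coifman–David–Meyer [CDM] and David [D1]. Tolsa [To] showed that two derivatives suffice.

In $\mathbb H$, Fässler and Orponen [FO, Theorem 1.5] proved that *$T^*$ is bounded on $L^p(\mu)$, $1<p<\infty$, for every good kernel and every regular curve.* To my knowledge theirs is the only proof so far. Chousionis, Li and Zimmerman [CLZi] treat more general kernels in all Carnot groups, but only on $C^{1,\alpha}$ curves.

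Chousionis and Li [CL] introduced the nonnegative kernels $k_\alpha=|t|^{\alpha/2}(|z|^4+16t^2)^{-(1+\alpha)/4}$ and proved boundedness on regular curves for $\alpha\ge8$. This was improved to $\alpha\ge4$ in [FO, Theorem 1.7]. Boundedness fails for $\alpha<2$ [CLZh], and in fact for all $\alpha<4$ [Zh].

### What is new

We give a short, complete proof of the following theorem.

**Theorem 1.** *Let $k\in C^2(\mathbb H\setminus\{0\})$ satisfy*
$$|\partial_x^i\partial_y^j\partial_t^l k(q)|\le C_k\|q\|^{-1-i-j-2l}\qquad(i+j+l\le2),\tag{K1}$$
$$k(-z,0)=-k(z,0)\qquad(z\neq0).\tag{K2}$$
*Then for every regular curve, every $1<p<\infty$ and every $f\in L^p(\mu)$,*
$$\|T^*f\|_{L^p(\mu)}\le C(p,C_0)\,C_k\,\|f\|_{L^p(\mu)}.$$

This contains the Fässler–Orponen theorem. Indeed, either kind of oddness gives (K2). On $\|q\|=1$, the bounds (K1) follow from the bounds for words of length at most $4$, because
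$$\partial_t=XY-YX,\qquad \partial_x=X+\tfrac y2\partial_t,\qquad \partial_y=Y-\tfrac x2\partial_t .$$
Applying this to the kernels $r\,k\circ\delta_r$ gives (K1) everywhere. Theorem 1 also contains the result on $k_\alpha$ for $\alpha\ge4$.

Like [FO], we follow David's scheme: treat graphs, find big pieces of graphs in the curve, and use a good-$\lambda$ inequality. Each step becomes much simpler.

| Step | In [FO] | Here |
|---|---|---|
| Graphs (§3) | Fourier and power series expansions, generalised Calderón commutators, a nonlinear Littlewood–Paley proposition, two corona decompositions, induction on the Lipschitz constant | One application of $T1$, checked by Plancherel's theorem |
| Big pieces (§4) | Big projections, the Li–Schul travelling salesman theorem, dyadic cubes, Jones's coding argument | The rising sun argument on one arc |
| Graphs to curves (§5) | Two Cotlar inequalities for pairs of measures, duality, good-$\lambda$ | Sweeping point masses onto the graph, good-$\lambda$ |

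The main new argument is in §3. Up to a quadratic error, the contribution of each scale to $T1$ is a difference plus a derivative of Lipschitz functions of averages of the slope. Since Lipschitz functions act on $\dot H^{1/2}$, the nonlinearity costs nothing. The Euclidean theorems on curves, and bounds for Calderón commutators, are not used.

Several ideas are borrowed. Checking $T1$ by Plancherel's theorem goes back at least to Melnikov and Verdera [MV]. Their symmetrisation method is applied to commutators in [HMP], where a half derivative in the scale variable appears. Freezing a coefficient at an average of the slope is as in [Ch] and [FO]. Formula (4) and the filling of gaps in §4 have counterparts in [FO]. The rising sun and good-$\lambda$ arguments follow David [D1, D2]. Weak type bounds like Lemma 4 are known in greater generality [NTV]. Everything we need from these sources is proved below.

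## 2. Preliminaries

We assume that $C_k=1$ and that $\Gamma$ is not a point. Lebesgue measure on $\mathbb R$ is written $|\cdot|$.

**Kernel estimates.** The kernel $K(q,w)=k(w^{-1}q)$ satisfies
$$|K(q,w)|\lesssim\frac1{d(q,w)},\qquad |K(q,w)-K(q',w)|+|K(w,q)-K(w,q')|\lesssim\frac{d(q,q')}{d(q,w)^2},\tag{1}$$
the second for $d(q,q')\le d(q,w)/2$. To see this, translate and dilate so that $w=0$ and $\|q\|=1$. The path $s\mapsto q\,\delta_s(q^{-1}q')$, $0\le s\le1$, joins $q$ to $q'$ within $\{\|\cdot\|\ge\frac12\}$ and has Euclidean length $\lesssim d(q,q')$. On that set the Euclidean gradients of $k$ and $k(-\,\cdot)$ are bounded, by (K1).

**The $T1$ theorem** ([DJ]; see [St, Ch. VII, §3.4, Theorem 4], and [St, Ch. I, §7] for maximal truncations). *Let $N(x,y)$ be a kernel on $\mathbb R$ satisfying (1) for the Euclidean distance. Put*
$$\tau_{\varepsilon,R}(x)=\int_{\varepsilon<|x-y|<R}N(x,y)\,dy .$$
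*Suppose that*
$$\int_I|\tau_{\varepsilon,|I|}(x)|\,dx\lesssim|I|\qquad\text{for all bounded intervals $I$ and }0<\varepsilon<|I|,\tag{2}$$
*and that the same holds for the transposed kernel $N(y,x)$. Then*
$$N^*b(x)=\sup_{\varepsilon>0}\Big|\int_{|x-y|>\varepsilon}N(x,y)b(y)\,dy\Big|$$
*is bounded on $L^2(\mathbb R)$ and of weak type $(1,1)$. The bounds depend only on the constants in (1) and (2).*

In [St], condition (2) is written with $L^2$ averages. The two forms are equivalent. By (1), each $\tau_{r,R}$ has oscillation $O(1)$ on intervals of length at most $r$. Since $\tau_{\varepsilon,R}=\tau_{\varepsilon,r}+\tau_{r,R}$ for $\varepsilon<r<R$, condition (2) gives $\|\tau_{\varepsilon,R}\|_{\rm BMO}\lesssim1$, and the John–Nirenberg inequality applies.

**Horizontal curves.** If $\gamma=(z,t)=(x,y,t)$ is a Lipschitz map from an interval to $(\mathbb H,d)$, then its coordinates are locally Lipschitz and
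$$t'=\tfrac12(xy'-yx')\quad\text{a.e.}\tag{3}$$
This holds because the third coordinate of $\gamma(s)^{-1}\gamma(s+h)$ is $O(h^2)$.

Conversely, a locally Lipschitz solution of (3) with $|z'|\le L$ is $L$-Lipschitz for $d$. Indeed, (3) is invariant under left translations, and if $\gamma(0)=0$ then $|z(h)|\le L|h|$ and $|t(h)|\le L^2h^2/4$.

**Graphs.** A *motion* is a rotation $(z,t)\mapsto(e^{i\theta}z,t)$ followed by a left translation. Motions are isometries. An *$L$-graph* is an $L$-Lipschitz map $\Phi:\mathbb R\to\mathbb H$ which, after a motion, has the form
$$\Phi(x)=(x,A(x),t(x)).$$
In particular, $|x-y|\le d(\Phi(x),\Phi(y))\le L|x-y|$.

Left translations preserve $K$. Rotations are automorphisms, and they preserve (K2) and, up to an absolute constant, (K1). So in estimates on graphs we may ignore the motion.

Call $v=A'$ the *slope*; it satisfies $|v|\le L$. For $h>0$,
$$\Phi(x)^{-1}\Phi(x+h)=\big(h,\ h\,m_h(x),\ h^2a_h(x)\big),\tag{4}$$
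where
$$m_h(x)=\int_0^1v(x+hs)\,ds,\qquad a_h(x)=\int_0^1\big(s-\tfrac12\big)v(x+hs)\,ds .$$
By left invariance it suffices to check this when $x=0$ and $\Phi(0)=0$. Then (3) gives
$$t(h)=\frac12\int_0^h\big(sv(s)-A(s)\big)\,ds=\int_0^h\Big(s-\frac h2\Big)v(s)\,ds.$$

## 3. Singular integrals on graphs

In this section implicit constants depend only on $L$.

**Proposition 2.** *Let $\Phi$ be an $L$-graph and $N(x,y)=K(\Phi(x),\Phi(y))$. Then $N^*$ is bounded on $L^2(\mathbb R)$ and of weak type $(1,1)$, with bounds depending only on $L$.*

*Proof.* Since $\Phi$ is bi-Lipschitz, $N$ satisfies (1) on $\mathbb R$. The transposed kernel comes from $k(-\,\cdot)$, which also satisfies (K1) and (K2). So it suffices to prove (2) for $N$. Fix $I$ and $0<\varepsilon<R=|I|$.

**Step 1: a formula for $\tau_{\varepsilon,R}$.** For $h>0$ and $(m,a)\in\mathbb R^2$ put
$$F_h(m,a)=h\,k(h,hm,h^2a),\qquad E_h(m,a)=F_h(m,a)+h\,k(-h,-hm,-h^2a).$$
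We have $\|(h,hm,h^2a)\|\ge h$. By (K1), the functions $F_h,E_h$ and their derivatives of order at most $2$ are therefore bounded on $\mathbb R^2$, uniformly in $h$. By (K2), $E_h(m,0)=0$.

Let $f_h=F_h(m_h,a_h)-F_h(0,0)$. By (4),
$$h\,N(x,x-h)=F_h\big(m_h(x-h),a_h(x-h)\big),\qquad h\,N(x,x+h)=(E_h-F_h)\big(m_h(x),a_h(x)\big).$$
Hence
$$\tau_{\varepsilon,R}(x)=\int_\varepsilon^R\Big[f_h(x-h)-f_h(x)+E_h\big(m_h(x),a_h(x)\big)\Big]\frac{dh}h.\tag{5}$$
For $x\in I$ the right side depends only on the values of $v$ on $3I$. From now on we replace $v$ by $v\mathbf 1_{3I}$, so that $\|v\|_2^2\lesssim|I|$.

**Step 2: the last term in (5) is a derivative plus a quadratic error.** (For odd $k$ this term is zero.) Introduce a smoother average of the slope,
$$n_h(x)=\int_0^16s(1-s)\,v(x+hs)\,ds .$$
The weight vanishes at $0$ and $1$, so differentiating the convolution gives $h\,n_h'=12\,a_h$. Put
$$P_h(n)=\partial_aE_h(n,0),\qquad g_h=a_h\,P_h(n_h),\qquad G_h=\frac1{12}\int_0^{n_h}P_h(s)\,ds .$$
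By the chain rule,
$$g_h=h\,G_h'.\tag{6}$$
Since $E_h(m,a)=a\int_0^1\partial_aE_h(m,sa)\,ds$, the error $e_h=E_h(m_h,a_h)-g_h$ satisfies
$$|e_h|\lesssim|a_h|\big(|a_h|+|m_h-n_h|\big)\lesssim a_h^2+(m_h-n_h)^2.\tag{7}$$
Now (5) says that, on $I$,
$$\tau_{\varepsilon,R}=U+\int_\varepsilon^Re_h\,\frac{dh}h,\qquad\text{where}\quad U=\int_\varepsilon^R\big[f_h(\cdot-h)-f_h+g_h\big]\frac{dh}h.\tag{8}$$
The functions $f_h,g_h,G_h$ are continuous and compactly supported.

**Step 3: estimates for the averages.** We use the unitary Fourier transform and the $\dot H^{1/2}$ seminorm
$$[u]^2=\int|\xi|\,|\hat u(\xi)|^2\,d\xi=\frac1{2\pi}\iint\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy.\tag{9}$$
The two expressions agree by Plancherel's theorem.

Each of $m_h$, $a_h$, $n_h$ has Fourier transform $\omega(h\xi)\hat v(\xi)$, where $\omega(\zeta)=\int_0^1Q(s)e^{is\zeta}\,ds$ for a fixed polynomial $Q$. Integration by parts gives $|\omega(\zeta)|\lesssim\min\{1,|\zeta|^{-1}\}$. So $\int_0^\infty|\xi|\,|\omega(h\xi)|^2\,dh\lesssim1$, and
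$$\int_0^\infty\big([m_h]^2+[a_h]^2+[n_h]^2\big)\,dh\lesssim\|v\|_2^2 .$$
The functions $f_h,g_h,G_h$ are obtained by composing $(m_h,a_h,n_h):\mathbb R\to[-L,L]^3$ with functions that are Lipschitz on $[-L,L]^3$, uniformly in $h$. The double integral in (9) therefore gives
$$\int_0^\infty\big([f_h]^2+[g_h]^2+[G_h]^2\big)\,dh\lesssim\|v\|_2^2.\tag{10}$$

For $a_h$ and $m_h-n_h$ the polynomial $Q$ has mean zero on $[0,1]$. In these cases $|\omega(\zeta)|\lesssim\min\{|\zeta|,|\zeta|^{-1}\}$, so $\int_0^\infty|\omega(h\xi)|^2\,dh/h\lesssim1$. By (7) and Plancherel's theorem,
$$\int_0^\infty\|e_h\|_1\frac{dh}h\lesssim\int_0^\infty\big(\|a_h\|_2^2+\|m_h-n_h\|_2^2\big)\frac{dh}h\lesssim\|v\|_2^2.\tag{11}$$

**Step 4: the main term.** We have $|e^{-ih\xi}-1|\le2\min\{1,h|\xi|\}$. By (6) we also have $|\hat g_h|=h|\xi|\,|\hat G_h|$, which we use when $h|\xi|\le1$. Thus
$$|\hat U(\xi)|\le2\int_0^\infty\min\{h^{-1},|\xi|\}\,\big(|\hat f_h(\xi)|+|\hat g_h(\xi)|+|\hat G_h(\xi)|\big)\,dh .$$
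Since $\int_0^\infty\min\{h^{-1},|\xi|\}^2\,dh=2|\xi|$, the Cauchy–Schwarz inequality gives
$$|\hat U(\xi)|^2\lesssim\int_0^\infty|\xi|\,\big(|\hat f_h(\xi)|^2+|\hat g_h(\xi)|^2+|\hat G_h(\xi)|^2\big)\,dh .$$
Integrating in $\xi$ and using (10), we get $\|U\|_2\lesssim\|v\|_2$. Together with (8) and (11), this gives
$$\int_I|\tau_{\varepsilon,R}|\lesssim|I|^{1/2}\|v\|_2+\|v\|_2^2\lesssim|I| ,$$
which is (2). ∎

## 4. Big pieces of graphs

**Lemma 3.** *There is $L=L(C_0)$ with the following property. If $q\in\Gamma$ and $0<r\le\frac13\operatorname{diam}\Gamma$, $r<\infty$, then there are an $L$-graph $\Phi$ and a compact set $D\subset\mathbb R$ such that*
$$\Phi(D)\subset\Gamma\cap B(q,r),\qquad|D|\ge\frac r{2C_0}.$$

*Proof.* Translate so that $q=0$.

*An arc with a large projection.* The set $\Gamma$ is path connected, hence arcwise connected, and it is not contained in $B(0,r)$. So $\Gamma\cap B(0,r)$ contains a simple arc from $0$ to a point of norm $r$. The length of a simple arc is at most its $\mathcal H^1$ measure, because each subarc has measure at least the distance between its ends. So our arc has length $\ell\le C_0r$. Parametrise it by arc length as $\gamma=(z,t)=(x,y,t):[0,\ell]\to\Gamma$, with $\gamma(0)=0$.

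Let $\rho=\max|z|\le r$. By (3), $|t'|\le\rho/2$, so
$$r^2=\|\gamma(\ell)\|^2\le\max\{\rho^2,\rho\ell/2\}\le C_0r\rho .$$
Thus $\rho\ge r/C_0$. After a rotation, $x(s_0)\ge r/C_0$ for some $s_0\in[0,\ell]$.

*The rising sun argument.* Put $c=1/(2C_0^2)$ and $\psi(s)=x(s)-cs$. Then $\psi(0)=0$ and $\psi(s_0)\ge r/(2C_0)$. The compact set
$$E=\Big\{s\in[0,\ell]:\ \psi(s)=\max_{[0,s]}\psi\Big\}$$
contains the first time at which $\psi$ reaches any given level in $[0,r/(2C_0)]$. Hence $|\psi(E)|\ge r/(2C_0)$.

For $s'<s$ in $E$ we have
$$x(s)-x(s')=\big(\psi(s)-\psi(s')\big)+c(s-s'),$$
and both terms on the right are nonnegative. Let $D=x(E)$. The first term shows that $\psi(E)$ is a $1$-Lipschitz image of $D$, so $|D|\ge r/(2C_0)$. The second shows that $\Phi(x(s)):=\gamma(s)$, $s\in E$, defines a $c^{-1}$-Lipschitz map on $D$. The first coordinate of this map is the identity.

*Filling the gaps.* Let $(b,b+h)$ be a bounded component of $\mathbb R\setminus D$. Then
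$$\Phi(b)^{-1}\Phi(b+h)=(h,hm,h^2a)\qquad\text{with }|m|\le c^{-1},\ |a|\le c^{-2}.$$
Continue $\Phi$ from $\Phi(b)$ as the solution of (3) whose first coordinate is the parameter and whose slope is
$$v(b+hs)=m+12a\big(s-\tfrac12\big),\qquad0<s<1.$$
This slope has $m_h(b)=m$ and $a_h(b)=a$. By (4), the continuation ends at the given point $\Phi(b+h)$. On the two unbounded components of $\mathbb R\setminus D$, continue with slope $0$.

Let $L=1+c^{-1}+6c^{-2}$. The extended map is $L$-Lipschitz on $D$ and on the closure of each component of $\mathbb R\setminus D$. By the triangle inequality it is $L$-Lipschitz on $\mathbb R$. ∎

## 5. From graphs to curves

Fix $L$ as in Lemma 3. In this section implicit constants depend only on $C_0$.

Let $\varphi(s)=\min\{1,\max\{s-1,0\}\}$ and $K_\varepsilon(q,w)=\varphi(d(q,w)/\varepsilon)K(q,w)$. These kernels satisfy (1) uniformly in $\varepsilon$, and
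$$|K_\varepsilon(q,w)|\lesssim\frac1{\varepsilon+d(q,w)}.\tag{12}$$
Fix $\varepsilon_0>0$. For a finite complex Borel measure $\nu$ on $\mathbb H$ put
$$S\nu(q)=\sup_{\varepsilon\ge\varepsilon_0}\Big|\int K_\varepsilon(q,w)\,d\nu(w)\Big| .$$

**Lemma 4.** *For every $L$-graph $\Phi$, every such $\nu$ and every $\lambda>0$,*
$$|\{x\in\mathbb R:\ S\nu(\Phi(x))>\lambda\}|\lesssim\frac{|\nu|(\mathbb H)}\lambda .$$

*Proof.* Write $\Phi_\#b$ for the image of the measure $b(x)\,dx$ under $\Phi$. The kernels $K_\varepsilon(\Phi(x),\Phi(y))$ and $N(x,y)\mathbf 1_{|x-y|>\varepsilon}$ differ only when $\varepsilon/L\le|x-y|\le2\varepsilon$. So $S(\Phi_\#b)\circ\Phi$ is at most $N^*b$ plus a multiple of the Hardy–Littlewood maximal function of $b$. By Proposition 2,
$$b\mapsto S(\Phi_\#b)\circ\Phi\quad\text{is bounded in $L^2$ and of weak type }(1,1).\tag{13}$$

We now sweep $\nu$ onto the graph. For $w\in\mathbb H$ with first coordinate $x_w$, let $\Delta_w$ be the unit mass at $w$, and put
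$$\rho=\varepsilon_0+d(w,\Phi(x_w)),\qquad b_w=\rho^{-1}\mathbf 1_{[x_w,\,x_w+\rho]} .$$
We claim that
$$\int_{\mathbb R}S(\Delta_w-\Phi_\#b_w)(\Phi(x))\,dx\lesssim1.\tag{14}$$
For every $x$ we have $|x-x_w|\le d(\Phi(x),w)$, and hence $d(w,\Phi(x_w))\le(1+L)\,d(\Phi(x),w)$. Split the integral in two.

- Consider $|x-x_w|\le4L\rho$. By (12), $S\Delta_w(\Phi(x))\lesssim1/\rho$, which contributes $O(1)$. By Cauchy–Schwarz and (13), $S(\Phi_\#b_w)$ contributes $\lesssim\rho^{1/2}\|b_w\|_2=1$.
- Consider $|x-x_w|>4L\rho$. Both $\Delta_w$ and $\Phi_\#b_w$ are probability measures on $B(w,2L\rho)$. By (1) the integrand is $\lesssim\rho/|x-x_w|^2$, which contributes $O(1)$.

This proves (14).

Let $b=\int b_w\,d\nu(w)$, so that $\|b\|_1\le|\nu|(\mathbb H)$. By Fubini's theorem,
$$S\nu\le S(\Phi_\#b)+\int S(\Delta_w-\Phi_\#b_w)\,d|\nu|(w).$$
Apply (13) to the first term. Apply (14) and Chebyshev's inequality to the second. ∎

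**Proof of Theorem 1.** Put
$$Mf(q)=\sup_{r>0}\frac1r\int_{B(q,r)}|f|\,d\mu .$$
On $\Gamma$ this is at most $C_0$ times the Hardy–Littlewood maximal function for the doubling measure $\mu$. So $M$ is bounded on $L^p(\mu)$.

Let $f$ be bounded with bounded support, and let $u=S(f\mu)$ on $\Gamma$. By (1) and (12), $u$ is continuous and $u(q)\le C_{f,\varepsilon_0}(1+\|q\|)^{-1}$. In particular $u\in L^p(\mu)$.

We claim that, with $\theta=1/(20C_0^2)$ and some $C_1=C_1(C_0)$,
$$\mu\{u>(1+C_1\eta)\lambda,\ Mf\le\eta\lambda\}\le(1-\theta)\,\mu\{u>\lambda\}\qquad\text{for all }\lambda,\eta>0.\tag{15}$$

*Covering.* Let $Z\subset\Gamma$ be the set on the left of (15), and let $\Omega=\{q\in\Gamma:u(q)>\lambda\}\supset Z$. The set $\Omega$ is bounded and relatively open. For $q\in\Omega$ put
$$r_q=\tfrac13\min\{\operatorname{dist}(q,\Gamma\setminus\Omega),\ \operatorname{diam}\Gamma\},$$
where the distance to the empty set is $\infty$. These radii are positive and bounded, and $\Gamma\cap B(q,r_q)\subset\Omega$. By the $5r$-covering lemma there are countably many disjoint balls $B_i=B(q_i,r_{q_i})$ with $\mu(\Omega)\le5C_0\sum_ir_{q_i}$. So (15) follows if each of these balls $B$, of radius $r$, satisfies
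$$\mu(B\setminus Z)\ge\frac r{4C_0}.\tag{16}$$

If $B\cap Z=\emptyset$, then (16) follows from the regularity of $\Gamma$. Otherwise choose $o\in B\cap Z$, so that $Mf(o)\le\eta\lambda$. Put $B'=B(o,8r)$, $f_1=f\mathbf 1_{B'}$ and $f_2=f-f_1$.

*The near part.* Take $\Phi$ and $D$ from Lemma 3 for the ball $B$. We have $\|f_1\|_{L^1(\mu)}\le8r\eta\lambda$. By Lemma 4, there is a Borel set $D'\subset D$ with $|D'|\ge r/(4C_0)$ such that
$$S(f_1\mu)\lesssim\eta\lambda\quad\text{on }\Phi(D').\tag{17}$$

*The far part.* We show that
$$S(f_2\mu)\le\lambda+O(\eta\lambda)\quad\text{on }B.\tag{18}$$
If $\Omega=\Gamma$, then $\operatorname{diam}\Gamma=3r$ and $f_2=0$. Otherwise there is a point $q'\in\Gamma\setminus\Omega$ with $d(o,q')\le4r$.

Let $q\in B$ and $\varepsilon\ge\varepsilon_0$. For $w\notin B'$ we have $d(q,w)>6r$, so $K_\varepsilon(q,w)$ does not change if $\varepsilon$ is replaced by $\max\{\varepsilon,r\}$. We may therefore assume that $\varepsilon\ge r$. Use (12) on $B'$. Outside $B'$, use (1) to compare both $q$ and $q'$ with $o$. This gives
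$$\Big|\int K_\varepsilon(q,w)f_2(w)\,d\mu(w)-\int K_\varepsilon(q',w)f(w)\,d\mu(w)\Big|\lesssim\frac1r\int_{B'}|f|\,d\mu+\int_{\mathbb H\setminus B'}\frac{r\,|f(w)|}{d(o,w)^2}\,d\mu(w).$$
Summing over dyadic annuli about $o$ bounds the right side by a multiple of $Mf(o)\le\eta\lambda$. Since $u(q')\le\lambda$, we obtain (18).

By (17) and (18), $u\le(1+C_1\eta)\lambda$ on $\Phi(D')$ for a suitable $C_1$. Thus $\Phi(D')\subset(\Gamma\cap B)\setminus Z$. Since $\Phi^{-1}$ is $1$-Lipschitz, $\mu(\Phi(D'))\ge|D'|$. This proves (16), and hence (15).

*Conclusion.* By (15),
$$\mu\{u>(1+C_1\eta)\lambda\}\le(1-\theta)\,\mu\{u>\lambda\}+\mu\{Mf>\eta\lambda\}.$$
Integrating against $p\lambda^{p-1}d\lambda$ gives
$$(1+C_1\eta)^{-p}\|u\|_p^p\le(1-\theta)\|u\|_p^p+\eta^{-p}\|Mf\|_p^p .$$
Choose $\eta$ so that $(1+C_1\eta)^{-p}=1-\theta/2$. Since $\|u\|_p<\infty$, we get $\|u\|_p\le C(p,C_0)\|f\|_p$, uniformly in $\varepsilon_0$.

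Let $\varepsilon_0\downarrow0$ and use monotone convergence. The sharply truncated integral differs from $\int K_\varepsilon(q,w)f(w)\,d\mu(w)$ by $O(Mf(q))$. Hence $\|T^*f\|_p\le C(p,C_0)\|f\|_p$ for bounded $f$ with bounded support.

Such $f$ are dense in $L^p(\mu)$. For fixed $q\in\Gamma$ and $\varepsilon>0$, the truncated integral is a continuous functional on $L^p(\mu)$, by Hölder's inequality. Fatou's lemma therefore extends the estimate to all $f\in L^p(\mu)$. ∎

## 6. Two remarks on the hypotheses

**Smoothness.** For $2<\alpha<4$ the kernel $k_\alpha$ is homogeneous of degree $-1$, satisfies (K2), and is locally $C^{1,\alpha/2-1}$ away from the origin. Zhang [Zh] constructed a regular curve on which its truncated singular integrals are not uniformly bounded on $L^2$. So in Theorem 1 the class $C^2$ cannot be replaced by $C^{1,\beta}$ for any $\beta<1$.

**Cancellation.** Let $k\in C^2(\mathbb H\setminus\{0\})$ be homogeneous of degree $-1$, so that (K1) holds automatically. On the horizontal line $\{(se,0):s\in\mathbb R\}$, where $|e|=1$, the quadratic form of the $\varepsilon$-truncated operator at the indicator of $0\le s\le1$ equals
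$$\big(k(e,0)+k(-e,0)\big)\int_\varepsilon^1\frac{1-s}s\,ds .$$
So boundedness on horizontal lines forces (K2), and Theorem 1 then gives boundedness on all regular curves. This answers [FO, Question 1] positively for the smooth kernels considered there. For those kernels the answer can also be deduced from Theorems 1.5 and 1.7 of [FO], by splitting $k$ according to parity in $z$ and in $t$.
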